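\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathfrak S}
\newcommand{\ep}{\epsilon}
\begin{document}
\title{\bf All Local Integrals of Motion and Conservation Laws of the Quasiperiodic Discrete $A_{k-1}$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local integrals of motion and all local conservation laws of the Hirota equation with the quasiperiodic boundary condition of type $A_{k-1}$, for every $k\ge2$. The densities may be arbitrary smooth or holomorphic functions of any finite range, with arbitrary explicit dependence on the lattice site. In each light-cone direction the integrals are the functions of the shifts of one explicit Laurent polynomial. Modulo functions of these integrals and trivial laws, the conservation laws have a basis made of two infinite series and $2k$ two-point laws. We also list all gauge-invariant laws, including those of the discrete sine-Gordon model.

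\medskip\noindent
{\em PACS}: 02.30.Ik, 11.30.-j, 11.10.Lm\\
{\em Keywords}: Hirota equation; Discrete affine Toda model; Conservation laws; Completeness
\end{abstract}

\section*{1. Introduction}

The fusion relations for commuting transfer matrices coincide with Hirota's bilinear difference equation \cite{Hirota,KNS,KLWZ}. A boundary condition in the internal index turns this equation into a field theory on a two-dimensional lattice. The zero condition gives the open Toda model, for which complete sets of integrals are known \cite{KLWZ,Smirnov}. The quasiperiodic condition gives the discrete affine Toda model \cite{KR}, whose simplest case is the discrete sine-Gordon model \cite{FV}.

For the quasiperiodic model, Protogenov and Verbus \cite{PV} looked for combinations of the fields $T^a_s(u)$ that are constant along light-cone lines. Their main formulas rest on identifying a solution of the linear problem with a gauge transform of the reflected field $T^{-a}_{-s}(-u)$. They are therefore nonlocal and contain undetermined gauge functions. The question of what all the conserved quantities are is not addressed there.

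Later work on integrable lattice equations went in two directions. Infinite series of conservation laws were constructed from B\"acklund transformations, recursion operators and Lax pairs \cite{RS,MWX,CZ}, in particular for a neighbouring reduction of the Hirota equation \cite{HK}. These constructions do not exclude further laws. Complete lists were obtained for three-point and five-point laws of scalar equations \cite{RH1,RH2}. Classifications in all orders are known in other settings: for continuous Toda theories \cite{FF}, and for polynomial densities commuting with the lattice $\widehat{sl}_2$ screening charges \cite{EF}. We know of none for the fully discrete model, even for $k=2$.

The goal of this paper is such a classification for every $k$, with no bound on the order and no assumption of polynomiality or translation invariance. We show that each direction has one generating integral $I^\pm$, and that every conservation law is equivalent to one of the form \eqref{main} below. The laws in that formula are built by standard means. The new statement is that there are no others. From Refs.~\cite{FF,EF} we take the idea of viewing the fields as coordinates on a homogeneous space. We attach to each conservation law a two-form on this space and prove that it is invariant.

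Section 2 contains the equation, the definitions and the explicit conserved quantities. In Section 3 we find all integrals of motion, and in Section 4 all conservation laws. The discussion treats the gauge-invariant laws.

\section*{2. Hirota Equation}

The equation and the boundary condition of Ref.~\cite{PV} are
\begin{gather}
T^a_s(u+1)T^a_s(u-1)-T^a_{s+1}(u)T^a_{s-1}(u)=T^{a+1}_s(u)T^{a-1}_s(u),\\
T^a_s(u)=e^{\alpha}\lambda^{-ka}\,T^{a+k}_s(u+k).
\end{gather}
We assume $k\ge2$, $\lambda\ne0$ and $\lambda^k\ne1$. The two parities of $a+s+u$ give two independent copies of the system. On the even one we put
$$
T^a_{m+n}(m-n+a)=\lambda^{a(a-k)/2}e^{-\alpha a/k}\,t_a(m,n).
$$
With the notation $f^{ij}=f(m+i,n+j)$, the system becomes
\begin{equation}
t_a^{10}t_a^{01}-t_at_a^{11}=\lambda\,t_{a-1}^{10}t_{a+1}^{01},\qquad a\in\mathbb Z_k .
\label{H}
\end{equation}
We consider Eq.~\eqref{H} over $\K=\mathbb R$ or $\mathbb C$. ``Smooth'' means $C^\infty$ in the first case and holomorphic in the second. In the real case $\log$ means $\log|\cdot|$.

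Equation \eqref{H} is preserved by the {\em mirror} $t_a(m,n)\to t_{-a}(n,m)$, by the {\em inversion} $t_a(m,n)\to t_{-a}(-m,-n)$, and by the gauge transformations
\begin{equation}
t_a\to\chi_1(m)\,\chi_2(n)\,\chi_3(a+m)\,\chi_4(a-n)\,t_a
\label{gauge}
\end{equation}
with $k$-periodic $\chi_3,\chi_4$. The ratios $Y_a=t_at_a^{11}/(\lambda t^{10}_{a-1}t^{01}_{a+1})$ are gauge invariant.

We use the linear problem $\Psi^{10}=U\Psi$, $\Psi^{01}=V\Psi$ of Ref.~\cite[Sec.~2.2]{HK}. The $k\times k$ matrices are defined by
\begin{gather*}
(U\Psi)_a=x_a\Psi_a-\Psi_{a+1},\qquad (V\Psi)_a=\Psi_a-y_a\Psi_{a-1},\qquad \Psi_{a+k}=z\Psi_a,\\
x_a=\frac{t_a\,t^{10}_{a+1}}{t_{a+1}t_a^{10}},\qquad
y_a=\lambda\,\frac{t_{a-1}t^{01}_{a+1}}{t_a\,t_a^{01}} .
\end{gather*}
Thus $\det U=1-z$ and $\det V=1-\lambda^k/z$. The relation $U^{01}V=V^{10}U$ consists of the identity $x_a^{01}y_a=y_a^{10}x_{a-1}$ and of
\begin{equation}
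x_a^{01}-y_a^{10}=x_a-y_{a+1}.
\label{zc}
\end{equation}
By Eq.~\eqref{H}, both sides of \eqref{zc} equal $t_at^{11}_{a+1}/(t^{10}_at^{01}_{a+1})$.

Introduce a column $\ell$ and a row $h$ by
$$
\ell_a=t_a^{10}/t_a,\qquad h_a=t_{a+1}^{-1,0}/t_{a+1}.
$$
On the two squares adjacent to a vertical edge, Eq.~\eqref{H} reads
\begin{equation}
\ell^{01}=V\ell,\qquad h^{01}V=h\qquad (z=1).
\label{lh}
\end{equation}
Hence the product
\begin{equation}
I^+_m=h\ell=\sum_{a\in\mathbb Z_k}\frac{t_a(m+1,n)\,t_{a+1}(m-1,n)}{t_a(m,n)\,t_{a+1}(m,n)}
\label{I}
\end{equation}
does not depend on $n$. Its mirror image $I_n^-$ does not depend on $m$. Cyclic sums of this form also occur in the cluster $R$-matrix \cite{ILP}. In the original variables, with $s=m+n$ and $u=m-n$,
$$
I^+=\sum_{a=0}^{k-1}\frac{T^a_{s+1}(u+a+1)\,T^{a+1}_{s-1}(u+a)}{T^a_s(u+a)\,T^{a+1}_s(u+a+1)},
$$
and $I^-$ is obtained by exchanging the subscripts $s+1$ and $s-1$. We often write $I_m$ for $I_m^+$.

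We now specify the quantities to be classified. A solution is {\em regular} if all $t_a$ and all $I^\pm$ are nonzero. Every positive solution is regular, and so is $t_a=(1-\lambda)^{mn}$. We fix an arbitrary regular solution. A {\em local function} is a germ, at this solution, of a smooth function on the solutions of \eqref{H} in a finite rectangle. Rational or logarithmic expressions are thus included wherever they are nonsingular.

Any three corners of an elementary square determine the fourth. For example, Eq.~\eqref{H} is a linear system for $t^{01}$ with determinant $(1-\lambda^k)\prod_at_a^{10}$. So there are two kinds of coordinates on the solutions in a rectangle. {\em Path coordinates} are the fields on a path going right and up from the lower left corner to the upper right one. {\em Cross coordinates} at a site are the fields on the row and the column through it.

A family of local functions attached to sites has {\em finite range} if each member involves only fields within a distance $r_0$ of its site, with one $r_0$ for the family. No relation between different members is assumed.

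An {\em integral of motion along the column $m$} is a family of finite range, attached to the sites $(m,n)$, $n\in\mathbb Z$, whose members are all equal. This is the local version of the notion in Ref.~\cite{PV}. A {\em conservation law} is a pair of families $(\rho,\sigma)$ of finite range such that
\begin{equation}
\rho^{01}-\rho=\sigma^{10}-\sigma .
\label{CL}
\end{equation}
We place $\rho(m,n)$ and $\sigma(m,n)$ on the edges going right and up from $(m,n)$. Their sum along a path then depends only on its ends. A law is {\em trivial} if it has the form $\Delta g=(g^{10}-g,\,g^{01}-g)$ with $g$ of finite range. Two laws are {\em equivalent} if their difference is trivial.

There are three sources of conservation laws. The first gives $(F_m,0)$ and $(0,G_n)$, where $F_m$ is any function of the $I_j^+$ with $|j-m|$ uniformly bounded, and $G_n$ is a similar function of the $I^-_j$. The second is Eq.~\eqref{zc}, which gives
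\begin{equation}
K_b^+=(x_{b-m},\ y_{b-m+1}),\qquad b\in\mathbb Z_k ,
\label{K}
\end{equation}
and the mirror images $K_b^-$.

The third is the expansion of the linear problem at a point where it degenerates, as in Refs.~\cite{RS,CZ,HK}. Put $\ep=1-z$ and $\hat U=\ep U^{-1}$. For $1\le a,b\le k$,
$$
\hat U_{ab}=\ell_ah_b^{10}\quad(b\ge a),\qquad \hat U_{ab}=z\,\ell_ah_b^{10}\quad(b<a).
$$
The product $\hat U(m,n)\cdots\hat U(m+N-1,n)$ is the adjugate of a matrix with determinant $\ep^N$. At $\ep=0$ it equals $\ell(m,n)I_{m+1}\cdots I_{m+N-1}h(m+N,n)\ne0$. Its Smith form over $\K[[\ep]]$ is therefore ${\rm diag}(1,\ep^N,\dots,\ep^N)$. So its image modulo $\ep^N$ is spanned by one column $\psi(m,n)=\ell+O(\ep)$, which we normalize by $\psi_1=\ell_1$. These images are nested, so $\psi$ is a well-defined power series. In the same way the rows of $\hat U(m-N,n)\cdots\hat U(m-1,n)$ define a row $\varphi(m,n)=h+O(\ep)$ with $\varphi_1=h_1$.

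The definition, the relation $V\hat U=\hat U^{01}V^{10}$ and Eq.~\eqref{lh} give
\begin{equation}
\hat U\psi^{10}=A\psi,\quad V\psi=B\psi^{01},\qquad
\varphi\hat U=\tilde A\varphi^{10},\quad \varphi V^{-1}=\tilde B\varphi^{01},
\label{AB}
\end{equation}
where the scalar series $A,B,\tilde A,\tilde B$ have constant terms $I_{m+1},1,I_m,1$. Applying $V\hat U=\hat U^{01}V^{10}$ to $\psi^{10}$ we find $AB=A^{01}B^{10}$. Thus
\begin{equation}
(\log A,\,-\log B)=\sum_{r\ge0}\ep^rJ_r^+
\label{J}
\end{equation}
is a series of conservation laws. We denote their mirror images by $J_r^-$.

For computations put $\pi_a=h_a\ell_a/I_m$ and $\psi_a=\ell_a\eta_a$. Then
\begin{equation}
\eta_a=1-\ep\,\frac{\sum_{b<a}(\pi_b\eta_b)^{10}}{\sum_{b}(\pi_b\eta_b)^{10}},\qquad
A=I_{m+1}\sum_b(\pi_b\eta_b)^{10},\qquad B=1+\frac{1-\eta_k/z}{Y_1}.
\label{rec}
\end{equation}
For example, $J_1^+=\bigl(-\sum_{b<a}\pi_a^{10}\pi_b^{20},\ \pi_k^{10}/Y_1\bigr)$. The $\pi_a$ are gauge invariant, and hence so are all $J_r^\pm$ with $r\ge1$.

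\section*{3. Integrals of motion}

We first choose coordinates on a row in which the evolution in $n$ is linear. Fix $m$ and $N$, and let $\cR=\K[\ep]/(\ep^N)$. Let $X_N$ be the manifold of collections
$$
\bigl(\varphi,\ \psi,\ (I_j)_{0<|j-m|<N}\bigr),
$$
where $\varphi$ is a row and $\psi$ a column over $\cR$, the product $\varphi\psi$ is invertible, and each of $\varphi,\psi$ is taken up to a factor in $1+\ep\cR$. Its dimension is $2kN$.

At fixed $t(m,n)$, the $2kN$ fields $t(m+i,n)$ with $0<|i|\le N$ define a point $p_n\in X_N$. They can be recovered smoothly from it. The constant term of $\psi$ gives $t(m+1,n)$, and so $U$. By \eqref{AB}, $I_{m+1}U\psi/\ep$ equals $\psi^{10}$ modulo $\ep^{N-1}$, up to a factor $1+O(\ep)$, and the step can be repeated. The left half of the row is recovered from $\varphi$ in the same way. Hence $p_n$ is a system of local coordinates. By \eqref{AB},
\begin{equation}
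p_{n+1}=V_n\,p_n,\qquad V_n=V(m,n),
\label{evol}
\end{equation}
where $g\in GL_k(\cR)$ acts by $(\varphi,\psi,I_j)\to(\varphi g^{-1},g\psi,I_j)$. The matrix $V_n$ depends only on $\tau_n=t(m,n)$ and $\tau_{n+1}$. In cross coordinates the $\tau_j$ are free parameters. This freedom has the following consequence.

\medskip\noindent
{\bf Lemma.} {\em Let $GL_k(\cR)$ act on a manifold, and let $p_n$ be points related by \eqref{evol} on the fixed solution. Let $\Theta_n$ be germs of tensor fields at $p_n$, depending smoothly on the parameters $\tau_j$ with $|j-n|\le r_0$. Suppose that $\Theta_n=V_n^*\Theta_{n+1}$ for all $n$, identically in the parameters. Then $\Theta_n$ is independent of the parameters and invariant under $sl_k(\cR)$.}

\medskip
To prove this, express $\Theta_n$ through $\Theta_{n'}$ with $n'>n+r_0$. This shows that it contains no $\tau_j$ with $j<n$. Taking $n'<n-r_0$ excludes $j>n$. So only $\tau_n$ can occur.

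Let $\cS_n$ be the set of germs of $gl_k(\cR)$-valued functions $\xi$ of the parameters such that the Lie derivative of $\Theta_n$ along $\xi$, at fixed parameters, vanishes. It is a Lie algebra and a module over scalar functions. It is closed under $\partial/\partial\tau_{n+1}$, and $\cS_n=V_n^{-1}\cS_{n+1}V_n$. In particular, if $\xi\in\cS_n$ is a Laurent polynomial in $\tau_{n+1}$, each of its monomial terms lies in $\cS_n$.

Write $V_n=1-\lambda W_{n+1}\Lambda^{-1}W_n^{-1}$, where $W_n={\rm diag}(t_{a+1}/t_a)$ at $(m,n)$ and $(\Lambda\Psi)_a=\Psi_{a+1}$. Vary $\tau_n$ so that $\delta W_n=CW_n$, with any traceless diagonal $C$. In the identity $\Theta_{n-1}=(V_nV_{n-1})^*\Theta_{n+1}$ neither tensor contains $\tau_n$. Therefore
\begin{equation}
V_n^{-1}\delta V_n+\delta V_{n-1}V_{n-1}^{-1}=V_n^{-1}C-CV_{n-1}^{-1}\in\cS_n .
\label{xi}
\end{equation}
Since $(1-V_n)^k=\lambda^k/z$, we have
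$$
V_n^{-1}=f\sum_{j=0}^{k-1}(1-V_n)^j,\qquad f=\frac z{z-\lambda^k}.
$$
Its diagonal entries equal $f$, and every other entry is a product of $y$'s times $f$ or $f/z$. The $(a,b)$ entries of $V_n^{\pm1}$ depend on $t'=\tau_{n+1}$ only through the factor $t'_{a+1}/t'_{b+1}$. Separating the monomials in \eqref{xi}, we find that $\cS_n$ contains $fE_{ab}$ for $a>b$ and $(f/z)E_{ab}$ for $a<b$, where $E_{ab}$ are the matrix units.

Suppose that $gE_{ab}\in\cS_{n+1}$, with a constant $g\in\cR$ and $a\ne b$. The term of $gV_n^{-1}E_{ab}V_n$ independent of $t'$ is $fgE_{ab}$, so this element lies in $\cS_n$. The powers of $f$ span $\cR$, because $f'(1)\ne0$. By induction every $\cS_n$ contains $\cR E_{ab}$ for all $a\ne b$, and hence all of $sl_k(\cR)$.

Finally, the variation of $\Theta_n=V_n^*\Theta_{n+1}$ with $\tau_n$ is its Lie derivative along $V_n^{-1}\delta V_n$. This matrix is traceless because $\det V_n$ is constant, so the variation vanishes. The Lemma is proved.

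\medskip
In cross coordinates, and for large $N$, an integral of motion along the column $m$ is a function on $X_N$ satisfying the hypothesis of the Lemma. It is therefore $sl_k(\cR)$-invariant and free of parameters. At a given point choose a basis with $\psi=e_1$ and $\varphi\propto e_1^*$. The off-diagonal entries in the first column and first row of $\xi\in sl_k(\cR)$ give arbitrary $\delta\psi_a$ and $\delta\varphi_a$ for $a\ge2$. The entry $\xi_{11}$ rescales $\psi$ and $\varphi$ inversely. So the orbit directions are exactly the common kernel of the $dI_j$, $|j-m|<N$. We have obtained the first result.

\medskip\noindent
{\bf Theorem 1.} {\em The $I_j^+$ are functionally independent, and every integral of motion along a column is a function of finitely many of them. The same holds for rows and the $I_j^-$.}

\section*{4. Conservation laws}

Let $(\rho,\sigma)$ be a conservation law. We subtract known laws from it until a certain two-form vanishes. The remainder is then equivalent to a two-point law, which we find directly.

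\medskip\noindent
{\em (i) The two-form of a law.} Fix $v=(m,n)$ and hold $t(v)$ constant. Path coordinates show that the space of solutions is the product of the solutions in the lower left and upper right quadrants at $v$. Let $d=d_L+d_R$ be the corresponding splitting of the differential. Denote by $H(v_1,v_2)$ the sum of the law along a path from $v_1$ to $v_2$, and put
\begin{equation}
\Omega_v=d_Ld_RH(v_-,v_+),\qquad v_\pm=v\pm(M,M),\quad M>r_0+1 .
\label{Om}
\end{equation}
Moving an end point deep inside its quadrant adds to $H$ a function of that quadrant alone. So $\Omega_v$ does not depend on the choice of the end points, has finite range, and vanishes for trivial laws.

For neighbouring sites $v,v'$ we may use the same $H$ and the coordinates on one path through both. When $t(v)$ and $t(v')$ are both fixed, the two splittings of $d$ agree. Hence
\begin{equation}
\Omega_v=\Omega_{v'}\quad\mbox{on vectors that annihilate $t(v)$ and $t(v')$.}
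\label{nb}
\end{equation}

In cross coordinates at $v$ we have $\Omega_v=\omega_v^++\omega_v^-$, where $\omega^+_v$ contains only differentials of the row variables and $\omega_v^-$ only those of the column variables. To see this, let $Z'$ be a coordinate vector field on the row, and $Z$ one at the site $(m,j)$ with $j>n$. By \eqref{nb}, $\Omega_v(Z,Z')=\Omega_{(m,n')}(Z,Z')$ for all $n'<n$. But $Z$ annihilates all fields on and below the row $n$, so the right side vanishes for $n'\ll n$. The case $j<n$ is similar.

We compute the form of the series \eqref{J}. Let $\mathcal T(v_1,v_2)$ be the ordered product of the matrices $\hat U$ and $V^{-1}$ along a path going right and up. By \eqref{AB},
$$
e^{H(v_-,v_+)}=\frac{\varphi(v_-)\mathcal T(v_-,v)\cdot\mathcal T(v,v_+)\psi(v_+)}{\varphi(v_-)\psi(v_-)} .
$$
The two factors in the numerator are multiples of $\varphi(v)$ and $\psi(v)$, with coefficients depending on one quadrant each. To any given order in $\ep$, the denominator depends only on the lower left quadrant if $M$ is large. So the form of $J_r^+$ is the coefficient $\varpi^+_r$ in
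\begin{equation}
\varpi^+=d_Ld_R\log\bigl(\varphi(v)\psi(v)\bigr)=\sum_{r\ge0}\ep^r\varpi_r^+ .
\label{varpi}
\end{equation}
It contains only row differentials. Also, for any constants $c_m$, the law $(c_m\log I_m,0)$ has the form $c_m\varpi_0^+$ at $(m,n)$, since $I_j$ depends on only one quadrant when $j\ne m$.

\medskip\noindent
{\em (ii) Removing functions of the integrals.} Let $D_i$ generate the gauge transformation that rescales all fields in the column $i$. The $D_i$ commute. On functions of the integrals,
$$
D_i=\partial_{i-1}-2\partial_i+\partial_{i+1},\qquad \partial_j=I_j\,\partial/\partial I_j .
$$
If a function of finitely many $I$'s is annihilated by all $D_l$ with $l>j$, then by descending induction it contains no $I_l$ with $l\ge j$. The same holds with the inequalities reversed.

By \eqref{CL}, the finite sum $\Phi_i=\sum_mD_i\rho(m,n)$ does not depend on $n$. By Theorem 1 it is a function of the $I_j$. The array $\Phi_{ij}=D_i\Phi_j$ is symmetric and vanishes for $|i-j|>w$, for some $w$.

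Suppose that $w\ge2$ and $j=i+w$. For $l>j$ we have $D_l\Phi_{ij}=D_j\Phi_{il}=0$, and similarly for $l<i$. So $\Phi_{ij}$ depends only on $I_{i+1},\dots,I_{j-1}$. Choose a function $F_i$ of these variables with $\partial_{i+1}\partial_{j-1}F_i=\Phi_{ij}$. Subtracting the law $(F_m,0)$ lowers $w$ by one. We may thus assume $w=1$, and then $\Phi_i$ depends on $I_i$ only.

The contraction of $\Omega_v$ with $D_i$ is $d_R\Phi_i$ for $i<m$ and $-d_L\Phi_i$ for $i>m$. Therefore
\begin{equation}
\iota_{D_i}\Omega_v=0\qquad(i\ne m).
\label{hor}
\end{equation}
We make the mirror reduction with laws $(0,G_n)$. It does not change the $\Phi_i$, because $D_iI_n^-=0$.

\medskip\noindent
{\em (iii) Removing the two series.} Take $N$ larger than the range of $\Omega$. Then $\omega_v^+$ is a closed two-form on $X_N$, with the $\tau_j$ as parameters. It is the restriction of $\Omega_v$ to fixed $\tau_j$, so by \eqref{nb} it satisfies the hypothesis of the Lemma. Hence it is invariant and free of parameters.

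The $2N$ vector fields $D_i$ with $0<|i-m|\le N$ do not change the matrices $U$. They span the fibres of the projection from $X_N$ to the manifold of pairs of lines $(\cR\varphi,\cR\psi)$, whose dimension is $2(k-1)N$. By \eqref{hor} and closedness, $\omega_v^+$ descends to this manifold. There $gl_k(\cR)$ acts transitively, and its scalars act trivially.

At a point with $\psi=e_1$ and $\varphi\propto e_1^*$, a tangent vector consists of a row $p=\delta\varphi$ and a column $q=\delta\psi$ in $\cR^{k-1}$. By \eqref{Om}, the form pairs only $p$ with $q$. Invariance under the subalgebra $gl_{k-1}(\cR)$ of the stabilizer means that
$$
\omega^+_v(p\xi,q)=\omega_v^+(p,\xi q).
$$
Take $\xi=qe^*$, where $e$ is a basis column and $e^*$ the dual row. Then $\omega_v^+(p,q)=\omega_v^+\bigl((pq)e^*,e\bigr)=\mu(pq)$ for a $\K$-linear functional $\mu$ on $\cR$. The form \eqref{varpi} is invariant too, and $\varpi^+(p,q)=pq$. By transitivity,
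\begin{equation}
\omega_v^+=\mu_m(\varpi^+).
\label{mu}
\end{equation}
The functional does not depend on $n$, by \eqref{nb} for vertical edges. Likewise $\omega_v^-=\mu_n^-(\varpi^-)$, where $\varpi^-$ is the mirror image of $\varpi^+$.

Now apply \eqref{nb} to a horizontal edge. The forms $\varpi^\pm$ also satisfy \eqref{nb}, since they come from conservation laws. So $(\mu_m-\mu_{m+1})(\varpi^+)$ vanishes at fixed $t(m+1,n)$. This condition leaves $p\in\cR^{k-1}$ and $q\in\ep\cR^{k-1}$ arbitrary. Hence for $r\ge1$ the number $c_r^+=\mu_m(\ep^r)$ does not depend on $m$. We subtract
$$
\bigl(\mu_m(1)\log I_m,\ 0\bigr)+\sum_{r=1}^{N-1}c_r^+J_r^+
$$
and the corresponding mirror terms. After this, $\Omega_v=0$ for all $v$.

\medskip\noindent
{\em (iv) Reduction to a two-point law.} Since $\Omega_v=0$, we can write $H(v_-,v_+)=H_v^L+H_v^R$, where the two terms have finite range and depend on the lower left and upper right quadrants respectively. Put
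$$
g(v)=H(v_-,v)-H_v^L=H_v^R-H(v,v_+).
$$
After subtracting $\Delta g$, the component on an edge $v\to v'$ equals
$$
H(v_-,v'_-)+H^L_{v'}-H^L_v=H(v_+,v'_+)+H_v^R-H^R_{v'} .
$$
Use coordinates on a path through this edge. The left side contains no field after $v'$, and the right side none before $v$. So each component now depends only on the fields at the two ends of its edge.

\medskip\noindent
{\em (v) Two-point laws.} On one square write $P=t$, $Q=t^{10}$, $P'=t^{01}$, $Q'=t^{11}$. Then $\ell_a=Q_a/P_a$, $\ell'_a=Q'_a/P'_a$ and $\ell'=V\ell$, where now $z=1$. The function
$$
\mathcal F=\rho(P,Q)+\sigma'(Q,Q')-\sigma(P,P')-\rho'(P',Q')
$$
vanishes on the manifold given by $\mathcal E_a=Q_aP'_a-P_aQ'_a-\lambda Q_{a-1}P'_{a+1}=0$. So $d\mathcal F=\sum\gamma_a\,d\mathcal E_a$ at its points. With $\Gamma_a=-\gamma_aP_aQ'_a$, two groups of components of this relation are
\begin{align}
P_a\partial_{P_a}(\rho-\sigma)&=\Gamma_a,\label{G1}\\
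P'_a\partial_{P'_a}(\rho'+\sigma)&=\Gamma_{a-1}+\Gamma_a\frac{\ell_a}{\ell'_a}-\Gamma_{a-1}\frac{\ell_{a-1}}{\ell'_{a-1}} .\label{G2}
\end{align}
Regard $\alpha_a=P_a\partial_{P_a}\rho$ as a function of $\ell$ with parameter $P$, and similarly $\alpha'_a$ as a function of $\ell'$ with parameter $P'$. The derivatives of $\sigma$ depend only on the parameters.

Sum \eqref{G1} and \eqref{G2} over $a$. We see that $\kappa=\sum\alpha_a$ and $\kappa'=\sum\alpha'_a$ differ by a function of the parameters. The Lemma, with $N=1$ and the space of columns $\ell$, shows that $d_\ell\kappa$ is $sl_k$-invariant. Thus $\xi\kappa$ is independent of $\ell$ for $\xi\in sl_k$, and so all commutators annihilate $\kappa$. Since $sl_k$ is perfect and its vector fields span the tangent space at $\ell\ne0$, $\kappa$ does not depend on $\ell$. By the inversion symmetry, $\sum Q_a\partial_{Q_a}\rho$ does not depend on $P$. Hence each $\alpha_a$ is homogeneous of degree zero in $\ell$.

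Choose functions $\nu_a$ of degree zero with $\nu_a-\nu_{a-1}=\alpha_a-\kappa/k$, and consider the vector field
$$
\beta=\sum_a\nu_a\ell_a\,\partial/\partial\ell_a .
$$
Adding a common function $\nu$ of degree zero to all $\nu_a$ changes ${\rm div}\,\beta$ by $k\nu$. We fix this freedom by ${\rm div}\,\beta=0$.

Equation \eqref{G1} says that $\Gamma_a=\nu_a-\nu_{a-1}+c_a$, with $c_a$ independent of $\ell$. Equation \eqref{G2} then says that
$$
\nu'_a-\nu_{a-1}-\Gamma_a\ell_a/\ell'_a=\nu+c'_a,
$$
with $c'_a$ independent of $\ell$ and one function $\nu$ of degree zero. Multiplying by $\ell'_a=\ell_a-y_a\ell_{a-1}$ we get
$$
\nu'_a\ell'_a=(\nu_a\ell_a-y_a\nu_{a-1}\ell_{a-1})+c_a\ell_a+(\nu+c'_a)\ell'_a .
$$
The first bracket is a component of $V_*\beta$. Taking the divergence shows that $\nu$ is independent of $\ell$. So $\beta'-V_*\beta$ is a linear vector field, and the tensor $\Theta$ of second derivatives of $\beta$ satisfies the hypothesis of the Lemma.

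This tensor is also invariant under dilations, and hence under $gl_k$. By homogeneity $\Theta(\ell,\cdot)=0$. Let $\xi$ be a projector with kernel $\K\ell$. For $q,q'$ in its image, invariance gives $\xi\Theta(q,q')=2\Theta(q,q')$, so $\Theta(q,q')=0$. Thus $\Theta=0$ and $\beta$ is linear.

It follows that $P_a\partial_{P_a}\rho$ is a combination of $1$ and the ratios $Q_c/Q_a$, $Q_c/Q_{a-1}$, with coefficients depending on $P$. Let $\equiv$ mean equality up to a function of $P$ plus a function of $Q$. Integrating, and using the inversion for the second equality, we find
$$
\rho\equiv\sum_{c\ne a}\phi_{ac}(P_a,P_{a+1})\frac{Q_c}{Q_a}
\equiv\sum_{d\ne b}\tilde\phi_{bd}(Q_b,Q_{b-1})\frac{P_d}{P_b}.
$$
Distinct monomials are linearly independent. So, up to $\equiv$, $\rho$ is a combination with constant coefficients of the products $P_dQ_c/(P_bQ_a)$ with $\{b,d\}=\{a,a+1\}$ and $\{a,c\}=\{b,b-1\}$. These are the $2k$ distinct monomials
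\begin{equation}
\frac{P_aQ_{a+1}}{P_{a+1}Q_a},\qquad \frac{P_{a+1}Q_{a-1}}{P_aQ_a},\qquad a\in\mathbb Z_k .
\label{mon}
\end{equation}
Up to constant factors they are the horizontal components of the $K_b^\pm$. After subtracting a combination of these laws, we have $\rho\equiv0$ on one chosen edge.

On the square above that edge, $\Gamma_a$ now depends only on $P$ and $P'$. Substitute $\ell=V^{-1}\ell'$ in \eqref{G2}. The right side becomes a Laurent polynomial in $\ell'$, in which $\ell'_{a-1}/\ell'_a$ has the coefficient $\Gamma_ay_a/(1-\lambda^k)$. The $P$-derivatives of the left side do not depend on $\ell'$, so this coefficient does not depend on $P$. Therefore
$$
\Gamma_a=g_a(P')\,P_a/P_{a-1}.
$$
Equation \eqref{G1} requires $P_{a-1}\partial_{P_{a-1}}\Gamma_a=P_a\partial_{P_a}\Gamma_{a-1}$. The left side is $-\Gamma_a$. The right side is a multiple of $P_{a-1}/P_{a-2}$, which is a different monomial, also for $k=2$. Hence all $\Gamma_a$ vanish.

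So all partial derivatives of $\mathcal F$ vanish on solutions. Any three corners are independent. It follows that each of the four edge components is a difference of functions of its two ends, and that the two functions meeting at a corner agree up to a constant. The mirror and the inversion permute the four edges transitively, so this conclusion passes from square to square over the whole lattice. The law is then $\Delta g$ plus a law with constant components, and both are trivial.

\medskip\noindent
{\em (vi) Independence.} Suppose that a combination of the form \eqref{main} below is trivial. Put $E_j=\sum_m\partial_jF_m$. The laws $K_b^\pm$ have $\Omega=0$. Evaluate $\omega_v^+$ on a left vector and a right vector that annihilate all $I_j$. Their projections $p,q$ are arbitrary, and we obtain
$$
E_m\varpi_0^+(p,q)+\sum_{r\ge1}c_r^+\varpi_r^+(p,q)=0 .
$$
So all $c_r^+$ and all $E_m$ vanish. The closed form $\sum_{i<m}dF_i$ then contains only the $I_j$ with $j$ near $m$. Its primitives $f_m$, with suitable constants, satisfy $F_m=f_{m+1}-f_m$. The mirror terms are treated in the same way.

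What remains is a trivial combination of the $K_b^\pm$. Its sum along a long staircase is $g(v_+)-g(v_-)$, so $\rho\equiv0$ on a middle edge. By \eqref{mon} all its coefficients vanish. This completes the proof of the main result.

\medskip\noindent
{\bf Theorem 2.} {\em Let $k\ge2$, $\lambda\ne0$ and $\lambda^k\ne1$. At any regular solution, every conservation law of Eq.~\eqref{H} is equivalent to
\begin{equation}
(F_m,0)+(0,G_n)+\sum_{r\ge1}\bigl(c_r^+J_r^++c_r^-J_r^-\bigr)+\sum_{b\in\mathbb Z_k}\bigl(e_b^+K_b^++e_b^-K_b^-\bigr).
\label{main}
\end{equation}
Here $F_m$ and $G_n$ are finite-range families of functions of the $I_j^+$ and of the $I_j^-$ respectively, and $c_r^\pm,e_b^\pm$ are constants, finitely many of them nonzero. The law \eqref{main} is trivial if and only if all these constants vanish and $F_m=f_{m+1}-f_m$, $G_n=g_{n+1}-g_n$ for families $f_m,g_n$ of the same kinds.}

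\section*{5. Discussion}

The models are often written in the variables $Y_a$. For $k=2$ these obey the discrete sine-Gordon equation, and for $k=3$ the discrete $SU(3)$ affine Toda equations of Ref.~\cite{PV}. We use Theorem 2 to find all conservation laws in these variables.

The local functions of the $Y_a$ are exactly the gauge-invariant local functions. Indeed, a variation that preserves all $Y_a$ rescales the three terms of \eqref{H} equally. This gives $\delta\log t_a=f_a(m)+g_a(n)$ and
\begin{multline*}
f_a(m+1)-f_{a-1}(m+1)-f_{a+1}(m)+f_a(m)\\
=g_{a+1}(n+1)-g_a(n+1)-g_a(n)+g_{a-1}(n).
\end{multline*}
Both sides are constants with zero sum over $a$. They can be made zero by moving constants between $f_a$ and $g_a$. Then $f_{a+1}-f_a$ depends only on $a+m$, and $g_{a+1}-g_a$ only on $a-n$. So the variation is of the form \eqref{gauge}, and the constant rank theorem gives the claim.

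Let a gauge-invariant law be equivalent to \eqref{main}. Under $\chi_3=e^{c}$ the law $K_b^+$ has the weight
\begin{equation}
c(b)-2c(b+1)+c(b+2),
\label{wt}
\end{equation}
while all other terms of \eqref{main} are invariant. Applying the generator of this transformation and the independence in Theorem 2 gives $e_b^+=0$. Similarly $e_b^-=0$.

Next, $\Phi_i=E_{i-1}-2E_i+E_{i+1}$ must vanish. Each $E_j$ depends only on the integrals near $j$, so $E_j=A_++B_+j$ with constants $A_+,B_+$. As in (vi), we may then take
$$
F_m=(A_++B_+m)\log I_m^+,\qquad G_n=(A_-+B_-n)\log I_n^- .
$$
Put $\theta=k^{-1}\sum_a\log t_a$. The expressions $\log I_m^+-\theta^{10}+2\theta-\theta^{-1,0}$ and $\theta^{11}-\theta^{10}-\theta^{01}+\theta$ are gauge invariant. Subtract $\Delta g$ from $(F_m,0)$, with
$$
g=(A_++B_+m)(\theta-\theta^{-1,0})-B_+\theta .
$$
The result is an invariant pair plus $B_+(0,\theta^{01}-\theta)$. Adding the mirror formula and subtracting $B_-\Delta\theta$ leaves an invariant pair plus $(B_+-B_-)(0,\theta^{01}-\theta)$. So $B_+=B_-$ is sufficient for an invariant representative.

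It is also necessary. Suppose that $(0,\theta^{01}-\theta)+\Delta g$ is invariant. Then $D_ig$ does not depend on the site and vanishes far from the column $i$, so it is zero. The generators $D'_j$ that rescale rows give $D'_j(g+\theta)=0$ in the same way. But $\sum D_i=\sum D'_j$ on local functions, and this operator sends $\theta$ to $1$, a contradiction.

Finally, $\Delta g$ may be invariant when $g$ is not. Such a law is nontrivial in the variables $Y_a$. For each gauge generator $D$, the function $Dg$ is then the same at all sites. It has finite range, so path coordinates show that it is constant. The constant vanishes for $D_i$ and $D'_j$. We thus get a linear functional on the generators of $\chi_3$ and $\chi_4$ modulo constants, which is zero exactly when $g$ is invariant. By \eqref{wt}, the functions $\log x_{b-m}$ with $1\le b<k$ and their mirror images give a basis of these functionals. We arrive at the following list.

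\medskip\noindent
{\bf Theorem 3.} {\em The conservation laws in the variables $Y_a$, modulo the laws $\Delta g(Y)$, have a basis consisting of
\begin{itemize}
\item[(a)] the laws $J_r^\pm$, $r\ge1$;
\item[(b)] invariant representatives of $(\log I_m^+,0)$, $(0,\log I_n^-)$ and $(m\log I_m^+,\ n\log I_n^-)$;
\item[(c)] the $2k-2$ laws $\Delta\log x_{b-m}$, $1\le b<k$, and their mirror images.
\end{itemize}}

The last law in (b) is a lattice analogue of the Lorentz boost. A law of this kind is known for the lattice KdV equation \cite{RH2,RS}. Theorem 3 shows that there is no analogue in which a higher $J_r^\pm$ carries a site-dependent coefficient.

To sum up, Eq.~\eqref{I} and its mirror image generate all local integrals of motion of the quasiperiodic $A_{k-1}$ model, and Eq.~\eqref{main} gives all its local conservation laws. The proofs use the finite range of the densities and the condition $\lambda^k\ne1$. Quasilocal quantities, the degenerate values $\lambda^k=1$, and twisted reductions such as the Bullough--Dodd model are not covered.

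\end{document}
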